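\documentclass{article}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\newcommand{\IV}{\widehat{IV}}

\title{The efficiency bound for integrated volatility\\ under noise and endogenous sampling times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuous It\^o semimartingale is observed with noise at stopping times. Known central limit theorems suggest that, under noise, the endogeneity of the times is irrelevant to first order. We show that it changes the efficiency bound. For Gaussian noise and times generated by an unknown stopping rule, the local asymptotic minimax variance for the integrated volatility is $4(1+\sqrt{1-\rho^2})\sqrt{G\Psi}\int_0^1\sigma_t^3\,\mathrm{d}t$. Here $G$ is the scaled mean duration, $\Psi$ is the noise variance, and $\rho^2$ is the fraction of the variance of a latent return explained by its duration. This is below the classical bound whenever $\rho>0$, and can be half of it. A single estimator attains the bound without knowing the rule. The same construction gives a feasible stable central limit theorem for stochastic volatility and general endogenous times.\vspace{3mm}

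\noindent\textit{Keywords}: Asymptotic efficiency; Filtering; Hitting times; Local asymptotic normality; Market microstructure noise; Time endogeneity.
\end{abstract}

\section{Introduction}

Let $X$ be a continuous It\^o semimartingale with volatility $\sigma$, sampled at stopping times $0=t_0<t_1<\cdots$ whose spacings are of order $1/n$. If the values $X_{t_i}$ are seen exactly, the sum of squared returns estimates the \textit{integrated volatility} $[X]_1=\int_0^1\sigma_t^2\mathrm{d}t$ at the rate $\sqrt n$. Its limit law depends on how the times are tied to the path. \citet{Fu2010} and \citet{LMRZZ} showed that the skewness and kurtosis of the returns enter this law, so that endogenous sampling can create a bias but can also lower the variance.

Recorded prices contain microstructure noise: one sees $Y_i=X_{t_i}+\epsilon_i$. The best rate is then $n^{1/4}$, and it is reached by several methods \cite{Z2006,BNHLS,JLMPV,Xiu}. Write $G/n$ for the expected duration and $\Psi$ for the noise variance. For Gaussian noise and times unrelated to $X$, the smallest asymptotic variance is
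\begin{equation}\label{classical}
8\int_0^1\sigma_t^3\sqrt{G_t\Psi_t}\,\mathrm{d}t .
\end{equation}
This is due to \citet{GJ} and \citet{Reiss}. Multivariate versions are in \cite{BHMR,Holtz}, and \citet{AB} attain the bound under stochastic volatility.

Noise and endogenous times were treated together by \citet{LZZ} and \citet{Koike13}. The latter found that endogeneity leaves no trace in the limit law of pre-averaging estimators, and showed in \cite{Koike17} that an optimal weight function gives the variance \eqref{classical} in the parametric case. It is remarked in Section 5.3 of \cite{Koike13} that this robustness forfeits any gain which the sampling might offer. \citet{BHMR} single out endogenous times as an open direction for their efficiency theory, and \citet{CP} conjecture that \eqref{classical} stays efficient when the mean duration is an It\^o semimartingale. The known results for endogenous times concern particular estimators. To our knowledge it has remained open whether the data allow anything better.

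This article shows that they do, and determines by how much. Suppose that the times arise by repeating an arbitrary, possibly randomized, stopping rule, such as the hitting of barriers. Let $\rho^2$ be the fraction of the variance of a latent return which is explained by its duration. For Gaussian noise and nonrandom volatility we prove that the efficiency bound is
\begin{equation}\label{bound}
V^*=4\left(1+\sqrt{1-\rho^2}\right)\sqrt{G\Psi}\int_0^1\sigma_t^3\,\mathrm{d}t .
\end{equation}
No estimator has a smaller local minimax risk, and one estimator attains \eqref{bound} for all rules simultaneously (Theorem \ref{minimax}). The bound is strictly below \eqref{classical} as soon as $\rho>0$. This is the case whenever the latent returns are skewed. So the skewness which has no effect on pre-averaging is enough to make every estimator with variance \eqref{classical} inefficient.

The reason is a link between volatility estimation and filtering. Given a linear filter for the latent price with mean squared error $n^{-1/2}p_t$, we construct an estimator of $[X]_1$ with asymptotic variance
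\[
4\int_0^1\sigma_t^2\left(\sigma_t\sqrt{G_t\Psi_t}+p_t\right)\mathrm{d}t
\]
(Theorem \ref{clt}). The best linear filter based on prices alone has $p=\sigma\sqrt{G\Psi}$, which gives \eqref{classical}. Endogenous durations reveal part of the latent path without noise, and reduce $p$ by the factor $\sqrt{1-\rho^2}$. This upper bound allows stochastic volatility with leverage, non-Gaussian noise and general stopping times. It also shows that the conjecture of \cite{CP} fails when the mean duration is correlated with the price (Example \ref{exleverage}).

Section \ref{setting} gives the model and the estimator. Section \ref{main} states the results and Section \ref{examples} contains examples. Section \ref{application} treats Studentization, related methods and the limits of our results. The main proofs are in the Appendix.\vspace{2mm}

\noindent{\bf Notation}\vspace{2mm}

We write $\to^p$, $\to^d$ and $\to^{d_s}$ for convergence in probability, in law and stably in law. We put $\delta=n^{-1/2}$, $E_i=E[\,\cdot\,|\mathcal F_{t_i}]$ and $\Delta_iV=V_{t_i}-V_{t_{i-1}}$. A square matrix is \textit{stable} if all its eigenvalues have positive real part. The symbol $\lesssim$ hides a nonrandom constant, and $\varphi_v$ is the $N(0,v)$ density.

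\section{The setting}\label{setting}

\subsection{Model}

On a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),P)$ with a Wiener process $W$, let
\[
X_t=X_0+\int_0^tb_z\,\mathrm{d}z+\int_0^t\sigma_z\,\mathrm{d}W_z ,
\]
where $b$ and $\sigma\ge0$ are predictable and locally bounded. For each $n$ we have stopping times $0=t_0<t_1<\cdots\uparrow\infty$. Up to time 1 we observe the $t_i$ and
\[
Y_i=X_{t_i}+\epsilon_i,\qquad \epsilon_i\ \text{is $\mathcal F_{t_i}$-measurable},\qquad E[\epsilon_i|\mathcal F_{t_i-}]=0 .
\]
The times may depend on the latent path and on earlier observed prices. The scaled durations and returns are $\zeta_i=n(t_i-t_{i-1})$ and $\xi_i=\sqrt n\,\Delta_iX$.

The estimator also uses observed $\mathcal F_{t_i}$-measurable vectors $Z_i\in\mathbb R^q$. In our applications $Z_i$ is a function of $\zeta_i$. We put $U_i=(Y_i,Z_i)$.

\subsection{Construction of the estimator}\label{construction}

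The starting point is an identity.

\begin{lem}\label{identity}
For any real sequence $(a_i)$ and $k<l$, with sums over $k<i\le l$,
\begin{align*}
\sum\left\{(Y_i-a_{i-1})^2-(Y_i-a_i)^2\right\}
={}&\sum(\Delta_iX)^2+2\sum\left\{(X_{t_{i-1}}-a_{i-1})\Delta_iX+(a_i-a_{i-1})\epsilon_i\right\}\\
&+(X_{t_k}-a_k)^2-(X_{t_l}-a_l)^2 .
\end{align*}
\end{lem}

\begin{proof}
The summand on the left is $(X_{t_i}-a_{i-1})^2-(X_{t_i}-a_i)^2+2(a_i-a_{i-1})\epsilon_i$. Expand the first square around $X_{t_{i-1}}$ and telescope.
\end{proof}

If $b=0$ and $a_i$ is known at time $t_{i-1}$, the second sum on the right is a local martingale, whatever the sampling times are. Its variance is small if $a$ stays close to $X$ and moves slowly. We shall let $a$ follow a filter for $X$.

For a stable $(1+q)\times(1+q)$ matrix $K$, the \textit{filter with gain $K$} is
\[
\hat S_0=0,\qquad \hat S_i=\hat S_{i-1}+\delta K(U_i-\hat S_{i-1}).
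\]
Its first coordinate is denoted by $\hat X^K_i$. Choose integers $\ell=\ell_n$ with $\ell/n\to0$ and $\ell/n^{3/4}\to\infty$, and put $i_0=\lceil\sqrt n(\log n)^2\rceil$. For the blocks $\mathcal B_j=\{i:i_0+(j-1)\ell<i\le i_0+j\ell\}$, $j\ge1$, define
\[
Q_j(K)=\frac1\ell\sum_{i\in\mathcal B_j}(Y_i-\hat X^K_{i-1})^2,\qquad
\hat\Psi_j=Q_j(I),\qquad \hat s_j=2\hat\Psi_j-4\sqrt n\,\{Q_j(2I)-Q_j(I)\}.
\]
Let $\kappa_1=1$. Let $\kappa_{j+1}=(\hat s_j/\hat\Psi_j)^{1/2}$ if both numbers are positive, and $\kappa_{j+1}=1$ otherwise. The symbol $\star$ stands for the filter which uses the gain $I$ up to $i_0$ and the gain $\kappa_jI$ on $\mathcal B_j$.

Fix a finite set $\mathcal K$ of stable matrices. Put $K_1=\star$, and let $K_{j+1}$ minimize $Q_j$ over $\mathcal K\cup\{\star\}$. Starting from $a_{i_0}=\hat X^\star_{i_0}$, set
\[
a_i=a_{i-1}+\delta\kappa_j\left(\hat X^{K_j}_{i-1}-a_{i-1}\right),\qquad i\in\mathcal B_j .
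\]
Our estimator is
\begin{equation}\label{estimator}
\IV^n_t=\sum_{i>i_0:\ t_i\le t}\left\{(Y_i-a_{i-1})^2-(Y_i-a_i)^2\right\}.
\end{equation}
We write $\IV^{n,m}$ for the following choice: $Z_i=(e^{-\zeta_i},e^{-2\zeta_i},\dots,e^{-m\zeta_i})$, and $\mathcal K$ consists of all stable matrices with entries in $2^{-m}\mathbb Z\cap[-m,m]$.

\section{Main results}\label{main}

\subsection{Conditions}

We regard $Z_i$ as a noisy observation of an $\mathcal F_{t_{i-1}}$-measurable vector $\vartheta_{i-1}$, essentially its conditional mean. Put
\begin{gather*}
S_i=(X_{t_i},\vartheta_i),\qquad \omega_i=\sqrt n(S_i-S_{i-1}),\qquad \upsilon_i=U_i-S_{i-1},\qquad D_i=(\omega_i,\upsilon_i),\\
\Lambda_i=n\int_{t_{i-1}}^{t_i}(1+|b_z|+\sigma_z^2)\,\mathrm{d}z .
\end{gather*}
In the next two conditions, the $o_p$ and $O_p$ terms are uniform over $\{i:t_{i-1}\le1\}$, and all conditional moments are finite.
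\begin{enumerate}
\item[{[H1]}] There are positive continuous adapted processes $G$, $s$ and $\Psi$ such that
\[
E_{i-1}[\zeta_i]=G_{t_{i-1}}+o_p(1),\quad E_{i-1}[\xi_i^2]=s_{t_{i-1}}+o_p(1),\quad E_{i-1}[\epsilon_i^2]=\Psi_{t_{i-1}}+o_p(1).
\]
\item[{[H2]}] The vectors $\vartheta_i$ can be chosen so that $S_0=O_p(1)$ and, for a continuous adapted matrix process $C$,
\[
E_{i-1}[D_i]=o_p(n^{-1/4}),\quad E_{i-1}[D_iD_i^\top]=C_{t_{i-1}}+o_p(1),\quad E_{i-1}\left[|D_i|^{10}+\Lambda_i^2\right]=O_p(1).
\]
\end{enumerate}
These conditions force $s=\sigma^2G$ almost everywhere, because $n^{-1}\sum_{t_i\le t}\xi_i^2$ converges both to $[X]_t$ and to $\int_0^ts/G$. They put no restriction on the correlation between $\xi_i$ and $Z_i$.

Write $\Sigma$, $\Gamma$ and $\Upsilon$ for the blocks of $C$ which correspond to $\omega\omega^\top$, $\omega\upsilon^\top$ and $\upsilon\upsilon^\top$. For stable $K$, let $\Pi_t(K)$ be the unique solution of
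\begin{equation}\label{lyapunov}
K\Pi+\Pi K^\top=\Sigma_t-K\Gamma_t^\top-\Gamma_tK^\top+K\Upsilon_tK^\top ,
\end{equation}
and let $p_t(K)$ be its upper left entry. It will be the scaled mean squared error of $\hat X^K$. The first coordinates of $\omega_i$ and $\upsilon_i$ are $\xi_i$ and $\epsilon_i+\delta\xi_i$, and $E_{i-1}[\xi_i\epsilon_i]=0$. Hence
\begin{equation}\label{scalar}
p(\kappa I)=\frac{s+\kappa^2\Psi}{2\kappa},
\end{equation}
whose minimum $\sqrt{s\Psi}$ is reached at $\kappa=\sqrt{s/\Psi}$.

The explicit bound concerns the following sampling schemes. A \textit{rule} consists of a Wiener process $B^\circ$ and a stopping time $\zeta>0$ of the same filtration, with finite moments of all orders. The filtration may be larger than that of $B^\circ$, so randomized stopping is included.
\begin{enumerate}
\item[{[R]}] $W=\alpha B+\bar\alpha B'$, where $B$ and $B'$ are independent $(\mathcal F_t)$-Wiener processes, $\alpha\in[-1,1]$ and $\bar\alpha=\sqrt{1-\alpha^2}$. Given $\mathcal F_{t_{i-1}}$, the pair
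\[
\left(\zeta_i,\ \big(\sqrt n(B_{t_{i-1}+z/n}-B_{t_{i-1}})\big)_{z\le\zeta_i}\right)
\]
has the law of $(\zeta,(B^\circ_z)_{z\le\zeta})$ and is independent of $B'_{t_{i-1}+\cdot}-B'_{t_{i-1}}$.
\end{enumerate}
Under [R] we put
\begin{equation}\label{rho}
G=E[\zeta],\qquad \psi(\zeta)=E[B^\circ_\zeta|\zeta],\qquad \rho^2=\alpha^2E[\psi(\zeta)^2]/G .
\end{equation}

For the lower bound we consider a \textit{base model}. It satisfies [R], the function $\sigma$ is nonrandom, positive, H\"older continuous and constant after time 1, and the $\epsilon_i$ are i.i.d.~$N(0,\Psi)$. The three objects $(B,(t_i))$, $B'$ and $(\epsilon_i)$ are independent. They generate the filtration, with $\epsilon_i$ revealed at $t_i$. Call the underlying measure $P^\circ$.

The \textit{neighborhood} $\mathcal N_n(c)$ of the base model consists of all models
\begin{gather*}
X_t=\int_0^t\tilde\sigma_z\left\{\alpha(\mathrm{d}B_z-\mu_z\mathrm{d}z)+\bar\alpha\,\mathrm{d}B'_z\right\},\qquad Y_i=X_{t_i}+\epsilon_i,\\
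\frac{\mathrm{d}P}{\mathrm{d}P^\circ}=\exp\left(\int\mu\,\mathrm{d}B-\frac12\int\mu^2\mathrm{d}z\right),
\end{gather*}
where $\tilde\sigma$ and $\mu$ are predictable, $|\tilde\sigma-\sigma|\le cn^{-1/4}$ and $|\mu|\le c1_{[0,2]}$. In each of them $X$ is a continuous martingale with volatility $\tilde\sigma$, and the noise is i.i.d.~Gaussian. The only change in the sampling is that the rule reads a Wiener process with a bounded drift. This alters the law of each scaled duration by $O(n^{-1/2})$ in total variation.

\subsection{Results}

We begin with the central limit theorem.

\begin{theorem}\label{clt}
Suppose that $[\mathrm H1]$ and $[\mathrm H2]$ hold. Put $p_t=\min\{\sqrt{s_t\Psi_t},\min_{K\in\mathcal K}p_t(K)\}$ and
\begin{equation}\label{avar}
w_t^2=\frac{4s_t}{G_t}\left(\sqrt{s_t\Psi_t}+p_t\right).
\end{equation}
{\normalfont(a)} With $\widetilde W$ a Wiener process independent of $\mathcal F$,
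\begin{equation}\label{stable}
n^{1/4}\left(\IV^n-[X]\right)\to^{d_s}\int_0^\cdot w_t\,\mathrm{d}\widetilde W_t\qquad\text{in }\mathbb D[0,1].
\end{equation}
{\normalfont(b)} If $b=0$ and $G$, $C$ are nonrandom, then the basis and $X$ may depend on $n$, and \eqref{stable} holds as convergence in law.
\end{theorem}

The variance in \eqref{avar} never exceeds \eqref{classical}. If $\mathcal K$ increases to a dense set of stable matrices, then $p_t$ decreases to $\inf_Kp_t(K)$. The next lemma computes this infimum; part (a) is the usual optimality of the Kalman--Bucy gain. We omit the index $t$.

\begin{lem}\label{riccati}
{\normalfont(a)} Suppose that $K^*$ and a symmetric $\Pi^*$ satisfy $K^*\Upsilon=\Gamma+\Pi^*$ and $K^*\Upsilon K^{*\top}=\Sigma$. Then $\Pi(K)\ge\Pi^*$ for every stable $K$, with equality if $K=K^*$.

{\normalfont(b)} Suppose that $Z_i$ is a function of $\zeta_i$ and that $s$ is the only nonzero entry of $\Sigma$. Let $\rho_Z^2$ be the squared multiple correlation of $\xi$ on $Z$ computed from $C$. Then $\inf_Kp(K)=\sqrt{s\Psi(1-\rho_Z^2)}$.
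\end{lem}

\begin{proof}
(a) By \eqref{lyapunov}, $K(\Pi-\Pi^*)+(\Pi-\Pi^*)K^\top=(K-K^*)\Upsilon(K-K^*)^\top\ge0$. For stable $K$ the solution of $KA+AK^\top=F$ is $\int_0^\infty e^{-zK}Fe^{-zK^\top}\mathrm{d}z$, and the claim follows.

(b) Here $\Upsilon=\diag(\Psi,\Upsilon_Z)$, and the only nonzero row of $\Gamma$ is the first one. It has the form $(0,\beta^\top\Upsilon_Z)$ for a vector $\beta$, and $\rho_Z^2s=\beta^\top\Upsilon_Z\beta$. Put $s_\perp=s(1-\rho_Z^2)$ and
\[
K_{k,\eta}=\begin{pmatrix}k&\beta^\top\\0&\eta I\end{pmatrix}.
\]
Part (a) with $K^*=K_{\sqrt{s_\perp/\Psi},0}$ and $\Pi^*=\diag(\sqrt{s_\perp\Psi},0)$ gives the lower bound. For $K=K_{k,\eta}$ with $k,\eta>0$, the right side of \eqref{lyapunov} is $\diag(s_\perp+k^2\Psi,\eta^2\Upsilon_Z)$. Solving block by block gives
\[
p(K_{k,\eta})=\frac{s_\perp+k^2\Psi}{2k}+\frac{\eta\rho_Z^2s}{2k(k+\eta)} .
\]
Let $\eta\downarrow0$ and then take the infimum over $k$.
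\end{proof}

\begin{theorem}\label{renewal}
Suppose that $[\mathrm R]$ holds and that $\sigma$ is positive and continuous. Suppose that the noise satisfies its part of $[\mathrm H1]$ and $E_{i-1}[\epsilon_i^{10}]=O_p(1)$ uniformly. Then Theorem \ref{clt} applies to $\IV^{n,m}$ for every $m$. As $m\to\infty$, the corresponding $w_t^2$ decreases to
\begin{equation}\label{wstar}
w_{*,t}^2=4\left(1+\sqrt{1-\rho^2}\right)\sigma_t^3\sqrt{G\Psi_t}.
\end{equation}
If $m_n\to\infty$ slowly enough, then $\IV^{n,m_n}$ satisfies \eqref{stable} with $w=w_*$.
\end{theorem}

Our main theorem says that this variance is the efficiency bound.

\begin{theorem}\label{minimax}
Consider a base model, and let $V^*$ be given by \eqref{bound} and \eqref{rho}.

{\normalfont(a)} Suppose that $|\alpha|<1$. Let $\mathsf l\ge0$ be continuous, even and nondecreasing on $\mathbb R_+$. For any estimators $\hat T_n$ based on $(t_i,Y_i)_{t_i\le1}$, which may depend on the base model,
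\[
\lim_{c\to\infty}\liminf_{n\to\infty}\sup_{P\in\mathcal N_n(c)}E_P\left[\mathsf l\left(n^{1/4}(\hat T_n-[X]_1)\right)\right]\ \ge\ \int\mathsf l(z)\varphi_{V^*}(z)\,\mathrm{d}z .
\]
{\normalfont(b)} There is a sequence $(m_n)$, the same for all base models, such that for every $\alpha\in[-1,1]$, every $c$ and every sequence $P_n\in\mathcal N_n(c)$,
\[
n^{1/4}\left(\IV^{n,m_n}_1-[X]_1\right)\to^dN(0,V^*)\qquad\text{under }P_n .
\]
In particular, this estimator gives equality in {\normalfont(a)} for every bounded loss.
\end{theorem}

\begin{rmk}
(i) If $\sigma$ is constant, the alternatives used in the proof of (a) have constant volatility on $[0,1]$. So $V^*$ is also the parametric bound.

(ii) The case $|\alpha|=1$ is a limit of the cases in (a), and $V^*$ is continuous in $\alpha$. Hence (a) holds for $|\alpha|=1$ if the supremum also runs over correlations in an arbitrarily small neighborhood of $\alpha$.

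(iii) The rule reads $B$ and not the price itself. For hitting times this means that the barriers are not known in price units, so the durations alone do not identify $\sigma$.
\end{rmk}

\section{Examples}\label{examples}

\begin{example}[Skewed returns and hitting barriers]
Optional stopping gives $E[(B^\circ_\zeta)^3]=3E[\zeta B^\circ_\zeta]$. By the Schwarz inequality, if $\zeta$ is not constant,
\[
\rho^2\ \ge\ \frac{\alpha^2\,(E[(B_\zeta^\circ)^3])^2}{9\,G\Var(\zeta)} .
\]
The third moment of $\sqrt n\Delta_iW$ is $\alpha^3E[(B^\circ_\zeta)^3]$. So skewed returns imply $\rho>0$.

If $\zeta$ is the exit time from $(-u,v)$, then $G=uv$, $E[(B^\circ_\zeta)^3]=uv(v-u)$ and $\Var(\zeta)=uv(u^2+v^2)/3$. Thus $\rho^2\ge\alpha^2(v-u)^2/\{3(u^2+v^2)\}$. The simulation design of \cite{LMRZZ,Koike13} has $\alpha=1$ and $v=4u$, so that $\rho^2\ge3/17$. For symmetric barriers $\psi=0$, and \eqref{classical} is the efficiency bound although the times are endogenous.
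\end{example}

\begin{example}[Hitting a line]
Let $\zeta=\inf\{z:B^\circ_z+uz=v\}$ with $u,v>0$. This is the simplest case of the mixed hitting-time model of \citet{RHW}. Since $B^\circ_\zeta=v-u\zeta$, we have $\rho^2=\alpha^2$. The ratio of \eqref{bound} to \eqref{classical} is $(1+\bar\alpha)/2$, which equals $1/2$ for $\alpha=1$.
\end{example}

\begin{example}[Mean duration correlated with the price]\label{exleverage}
Consider the scheme $t_i=t_{i-1}+G_{t_{i-1}}\eta_i/n$ of Section 4 of \cite{CP}. The $\eta_i$ are positive and i.i.d., with mean 1, variance $\nu^2>0$ and all moments finite. They are independent of $X$ and $G$, and $\eta_i$ is revealed at $t_i$. Let $G$ be a positive It\^o process with bounded drift and martingale part $\int\lambda\,\mathrm{d}W^G$, where $[W,W^G]_t=\alpha t$ and $|\alpha|<1$. Suppose that $b$ is bounded, that $\sigma$ and $\lambda$ are positive, bounded and continuous, and that the noise is as in Theorem \ref{renewal}.

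Take $Z_i=\zeta_i$ and $\vartheta_i=G_{t_i}$. Freezing the coefficients as in Appendix \ref{proofrenewal} gives [H1] and [H2] with
\[
\Sigma=G\begin{pmatrix}\sigma^2&\alpha\sigma\lambda\\ \alpha\sigma\lambda&\lambda^2\end{pmatrix},\qquad\Gamma=0,\qquad\Upsilon=\diag(\Psi,\nu^2G^2).
\]
Lemma \ref{riccati}(a) applies with $\Pi^*=\Upsilon^{1/2}(\Upsilon^{-1/2}\Sigma\Upsilon^{-1/2})^{1/2}\Upsilon^{1/2}$ and the stable matrix $K^*=\Pi^*\Upsilon^{-1}$. With $x=\sigma\sqrt{G/\Psi}$ and $y=\lambda/(\nu\sqrt G)$, the formula for the square root of a $2\times2$ matrix yields
\[
\inf_Kp(K)=\sigma\sqrt{G\Psi}\ \frac{x+\bar\alpha y}{\sqrt{(x+\bar\alpha y)^2+\alpha^2y^2}} .
\]
This is less than $\sigma\sqrt{G\Psi}$ whenever $\alpha\ne0$. So the variance conjectured in \cite{CP} to be efficient can be beaten, even though each duration is conditionally uncorrelated with its own return.
\end{example}

\section{Application and discussion}\label{application}

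\subsection{Asymptotic variance estimation}

The prediction errors already computed give the asymptotic variance. Put
\[
\hat p_j=\sqrt n\Big\{\min_{K\in\mathcal K\cup\{\star\}}Q_j(K)-Q_j(I)\Big\}+\frac{\hat s_j+\hat\Psi_j}2,\qquad
\widehat{\mathrm{AVAR}}^n_t=\frac{4\ell}n\sum_j\hat s_j\left(|\hat s_j\hat\Psi_j|^{1/2}+\hat p_j\right),
\]
where the sum runs over the blocks $j\ge2$ completed by time $t$.

\begin{theorem}
Under $[\mathrm H1]$ and $[\mathrm H2]$ we have $\widehat{\mathrm{AVAR}}^n_t\to^p\int_0^tw_z^2\mathrm{d}z$ for $t\in(0,1]$. Consequently
\[
n^{1/4}\left(\IV^n_t-[X]_t\right)\Big/\sqrt{\widehat{\mathrm{AVAR}}^n_t}\ \to^{d_s}\ N(0,1).
\]
\end{theorem}

\begin{proof}
By \eqref{Qj} and \eqref{scalar}, the statistics $\hat s_j$, $\hat\Psi_j$ and $\hat p_j$ estimate $s$, $\Psi$ and $p$ uniformly in $j\ge2$. Now use \eqref{riemann} and Theorem \ref{clt}.
\end{proof}

\subsection{Comparison to other approaches}

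For $a_i=Y_{i-1}$, formula \eqref{estimator} is the autocovariance-corrected estimator of \citet{Zhou}. The choice of $a$ made here comes from completing the square, as in linear-quadratic control.

\citet{BHMR} discovered that a correlated asset improves the estimation of volatility. Endogenous durations act like such an asset, observed without noise but not known to be a martingale. \citet{LXZ} also use trading information, but they use it to explain the noise. Here the noise is unpredictable, and the durations explain the latent price. Efficiency bounds for random times without noise are given in \cite{RSW}.

Our results have the following limits. They concern one asset without jumps and with conditionally centered noise. The lower bound is proved for the schemes [R] with nonrandom volatility and Gaussian noise. For Example \ref{exleverage} we prove only the upper bound. The set $\mathcal K$ in $\IV^{n,m}$ is chosen for ease of proof, and we give no explicit rate for $m_n$. Under [R] the gains $K_{k,\eta}$ from Lemma \ref{riccati} suffice.

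\appendix
\section*{Appendix}

\section{Proof of Theorem \ref{clt}}

\noindent\textit{Step 1: localization.} Choose $\gamma_n\to0$ so slowly that, with probability tending to 1, all the $o_p(1)$ errors in [H1]--[H2] and all the $n^{1/4}|E_{i-1}D_i|$ are at most $\gamma_n$. Fix an integer $R$. Let $N$ be the first $i$ at which one of the following happens:
\begin{itemize}
\item $t_i>1$ or $i=2Rn$;
\item one of these errors for the index $i+1$ exceeds $\gamma_n$;
\item one of $|S_0|$, $|C_{t_i}|$, $G_{t_i}^{\pm1}$, $s_{t_i}^{\pm1}$, $\Psi_{t_i}^{\pm1}$, $E_i[|D_{i+1}|^{10}+\Lambda_{i+1}^2]$ exceeds $R$.
\end{itemize}
Then $N$ is an $(\mathcal F_{t_i})$-stopping time. Doob's inequality and a union bound give
\[
\max_{k\le N}\Big|t_k-\frac1n\sum_{i\le k}G_{t_{i-1}}\Big|\to^p0,\qquad \max_{i\le N}\Lambda_i=O_p(\sqrt n).
\]
Hence $P(N=2Rn)\to0$ and $\lim_R\limsup_nP(t_N\le1)=0$. All that we have to check are convergences in probability, so we may work on $\{t_N>1\}$. When computing moments we put $D_i=0$ and $\Lambda_i=0$ for $i>N$, and $S_0=0$ if $N=0$.

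The last display also shows that the time spanned by a block tends to 0 uniformly, and that for any continuous process $f$
\begin{equation}\label{riemann}
\sup_{t\le1}\Big|\frac1n\sum_{t_i\le t}f_{t_{i-1}}-\int_0^t\frac{f_z}{G_z}\,\mathrm{d}z\Big|\to^p0 .
\end{equation}
Write $\av_j(x)=\ell^{-1}\sum_{i\in\mathcal B_j}x_{i-1}$. The symbol $\approx$ means that the difference is $o_p(1)$ uniformly over the blocks contained in $\{i\le N\}$; continuous processes are evaluated at the start of the block. There are $O(n/\ell)$ blocks and $(n/\ell)(\ell\delta)^{-1}=n^{3/2}/\ell^2\to0$. Therefore
\begin{equation}\label{union}
\max_jE|y_j|^2\lesssim(\ell\delta)^{-1}\quad\text{implies}\quad y_j\approx0 .
\end{equation}

\begin{lem}\label{recursion}
Let $x_i=(I-\delta A_i)x_{i-1}+\delta g_{i-1}+\delta^{1/2}m_i$ for $i>k$ be adapted. Suppose that $A_i$ is a fixed stable matrix, or a predictable multiple of $I$ with factor in a fixed compact subset of $(0,\infty)$. Suppose that $g$ is adapted with $E|g_i|^{10}\lesssim1$, and that $E_{i-1}m_i=0$ and $E_{i-1}|m_i|^{10}\lesssim1$.

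{\normalfont(a)} For some $c>0$, $E|x_i|^{10}\lesssim1+e^{-c\delta(i-k)}E|x_k|^{10}$.

{\normalfont(b)} Suppose that $E|x_i|^{10}\lesssim1$ for $i\ge i_0$. With $d_{i-1}=g_{i-1}-A_ix_{i-1}$ and $F_{i-1}=E_{i-1}[m_im_i^\top]$,
\[
\av_j(d)\approx0,\qquad \av_j(xd^\top+dx^\top+F)\approx0 .
\]
\end{lem}

\begin{proof}
(a) There is a Euclidean norm in which $I-\delta A_i$ has operator norm at most $1-c\delta$ for large $n$. Work with this norm and put $z=(I-\delta A_i)x_{i-1}+\delta g_{i-1}$. Convexity gives $|z|^{10}\le(1-c\delta)|x_{i-1}|^{10}+O(\delta)|g_{i-1}|^{10}$. Taylor's formula and Young's inequality give
\[
E_{i-1}|x_i|^{10}\le|z|^{10}+O(\delta)(|z|^8+1)\le(1+c\delta/2)|z|^{10}+O(\delta).
\]
Take expectations and iterate.

(b) We have $x_i-x_{i-1}=\delta d_{i-1}+\delta^{1/2}m_i$. With $z=x_{i-1}+\delta d_{i-1}$,
\[
x_ix_i^\top-x_{i-1}x_{i-1}^\top=\delta(xd^\top+dx^\top+F+\delta dd^\top)_{i-1}+\delta(m_im_i^\top-F_{i-1})+\delta^{1/2}(zm_i^\top+m_iz^\top).
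\]
Sum both identities over $\mathcal B_j$ and divide by $\ell\delta$. In $L^2$ the boundary terms are $O((\ell\delta)^{-1})$, the martingale terms are $O((\ell\delta)^{-1/2})$, and $\delta\av_j(dd^\top)$ is $O(\delta)$. Apply \eqref{union}.
\end{proof}

\noindent\textit{Step 2: the filters.} For a stable gain $K$, the error $\mathbf u_i=n^{1/4}(S_i-\hat S_i)$ satisfies
\[
\mathbf u_i=(I-\delta K)\mathbf u_{i-1}+\delta^{1/2}(\omega_i-K\upsilon_i).
\]
This is the recursion of Lemma \ref{recursion}, with $g_{i-1}=n^{1/4}E_{i-1}[\omega_i-K\upsilon_i]=O(\gamma_n)$. Since $|\mathbf u_0|\le Rn^{1/4}$ and $\delta i_0\ge(\log n)^2$, part (a) gives $E|\mathbf u_i|^{10}\lesssim1$ for $i\ge i_0$.

By part (b), the matrix $\bar\Pi=\av_j(\mathbf u\mathbf u^\top)$ solves \eqref{lyapunov} up to an error $o_p(1)(1+|\bar\Pi|)$, uniformly in $j$. The map $\Pi\mapsto K\Pi+\Pi K^\top$ is invertible, so $\bar\Pi\approx\Pi(K)$. Part (b) then also gives $K\av_j(\mathbf u)\approx0$. Thus the first coordinate $u^K$ of $\mathbf u$ satisfies
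\begin{equation}\label{filter}
\av_j\left((u^K)^2\right)\approx p(K),\qquad\av_j(u^K)\approx0 .
\end{equation}
Let $\upsilon^1_i$ be the first coordinate of $\upsilon_i$, and put $Q_j^0=\ell^{-1}\sum_{\mathcal B_j}(\upsilon_i^1)^2\approx\Psi$. Since $Y_i-\hat X^K_{i-1}=\upsilon_i^1+n^{-1/4}u^K_{i-1}$,
\[
\sqrt n\{Q_j(K)-Q_j^0\}=\av_j\left((u^K)^2\right)+\frac{2n^{1/4}}\ell\sum_{i\in\mathcal B_j}u^K_{i-1}\upsilon^1_i .
\]
In the last term, the martingale part has $L^2$ norm $O((\ell\delta)^{-1/2})$, and the predictable part is at most $2\gamma_n\av_j|u^K|$. Hence
\begin{equation}\label{Qj}
\sqrt n\{Q_j(K)-Q_j^0\}\approx p(K).
\end{equation}
With \eqref{scalar} this gives $\hat\Psi_j\approx\Psi$ and $\hat s_j\approx s$, so $\kappa_j\approx\sqrt{s/\Psi}$ for $j\ge2$. We may therefore replace $\kappa_j$ by its projection onto $[1/(2R),2R]$.

The same argument now applies to the filter $\star$, whose gain is predictable and constant on blocks. It satisfies \eqref{filter} and \eqref{Qj} with $p(\star)=\sqrt{s\Psi}$ for $j\ge2$. For $i\in\mathcal B_j$ put $u_{i-1}=u^{K_j}_{i-1}$. The finitely many processes $p(K)$ are continuous, so the choice of $K_j$ yields
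\begin{equation}\label{selected}
E|u_i|^{10}\lesssim1,\qquad\av_j(u^2)\approx p,\qquad\av_j(u)\approx0\qquad(j\ge3).
\end{equation}

\noindent\textit{Step 3: the sequence $a$.} Put $e_i=n^{1/4}(X_{t_i}-a_i)$ and $v=e-u$. For $i\in\mathcal B_j$,
\[
a_i-a_{i-1}=n^{-1/4}\delta\kappa_jv_{i-1},\qquad e_i=(1-\delta\kappa_j)e_{i-1}+\delta\kappa_ju_{i-1}+\delta^{1/2}\xi_i .
\]
Lemma \ref{recursion}(a) gives $E|e_i|^{10}\lesssim1$, and hence $\max_{i_0\le i\le N}|e_i|=O_p(n^{1/10})$. In part (b) we have $d=-\kappa_jv+O(\gamma_n)$. So $\av_j(v)\approx0$, and uniformly in $j$
\[
2\kappa_j\av_j(ev)=s+o_p(1)\{1+\av_j(e^2)\}.
\]
Since $ev\ge(e^2-u^2)/2$, the averages $\av_j(e^2)$ are uniformly $O_p(1)$. Now use the identity $e^2+v^2=u^2+2ev$ and \eqref{selected}. For $j\ge3$,
\begin{equation}\label{square}
\av_j(e^2+v^2)\approx p+s/\kappa_j\approx p+\sqrt{s\Psi},\qquad\av_j(e)\approx0 .
\end{equation}
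The first two blocks and the last incomplete block will be negligible. Indeed, the second moment of $\max_jn^{-1}\sum_{\mathcal B_j}(1+e_{i-1}^2+v_{i-1}^2)$ is $O(\ell/n)$.\vspace{2mm}

\noindent\textit{Step 4: the martingale.} Let $\bar e_z=e_{i-1}$ on $(t_{i-1},t_i]$ for $i>i_0$, and $\bar e_z=0$ for $z\le t_{i_0}$. Define the locally square-integrable martingale
\[
M^n_t=2\int_0^t\bar e_z\sigma_z\,\mathrm{d}W_z+2\delta\sum_j\sum_{i\in\mathcal B_j:\,t_i\le t}\kappa_jv_{i-1}\epsilon_i .
\]
We apply Lemma \ref{identity}. The bound on $E_{i-1}\Lambda_i^2$ and the Burkholder--Davis--Gundy inequality give three estimates:
\begin{itemize}
\item $\sum_{t_i\le t}(\Delta_iX)^2-[X]_t=O_p(n^{-1/2})$ uniformly in $t\le1$;
\item $[X]_{t_{i_0}}=O_p(i_0/n)$;
\item the largest oscillation of $X$ over a sampling interval is $O_p(n^{-1/4})$.
\end{itemize}
The boundary terms of the lemma, multiplied by $n^{1/4}$, are $O_p(n^{-1/4+1/5})$. Thus, uniformly in $t\le1$,
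\begin{equation}\label{expansion}
n^{1/4}\left(\IV^n_t-[X]_t\right)=M^n_t+2\int_0^t\bar e_zb_z\,\mathrm{d}z+o_p(1).
\end{equation}

We have $\int_0^t\bar e_z\mathrm{d}z=n^{-1}\sum e_{i-1}G_{t_{i-1}}+o_p(1)$, where the sum is over $i>i_0$ with $t_i\le t$. By \eqref{square} this tends to 0 uniformly in $t$. Moreover $\int_0^1\bar e_z^2\mathrm{d}z=O_p(1)$. Approximating pathwise in $L^2[0,1]$ by step functions, we get
\begin{equation}\label{weak}
\sup_{t\le1}\Big|\int_0^t\bar e_zf_z\,\mathrm{d}z\Big|\to^p0
\end{equation}
for every process $f$ with square-integrable paths. This removes the drift term in \eqref{expansion}.

We now use Theorem IX.7.3 of \cite{JS}. It gives $M^n\to^{d_s}\int_0^\cdot w\,\mathrm{d}\widetilde W$ if, for each $t$:
\begin{enumerate}
\item[(i)] the conditional Lindeberg condition holds;
\item[(ii)] $\langle M^n\rangle_t\to^p\int_0^tw_z^2\mathrm{d}z$;
\item[(iii)] $\langle M^n,W\rangle_t\to^p0$;
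\item[(iv)] $\langle M^n,M'\rangle_t\to^p0$ for each bounded martingale $M'$ orthogonal to $W$.
\end{enumerate}
If $w$ is nonrandom, (i) and (ii) alone give convergence in law, on bases which may vary with $n$ (\cite{JS}, Theorem VIII.3.22). So (i) and (ii) will prove part (b).

The jumps satisfy $E\sum|\Delta M^n|^4\lesssim1/n$. This gives (i), and also $[M^n]_t-\langle M^n\rangle_t\to^p0$. In $[M^n]_t$ we replace $n\Delta_i[X]$ and $\epsilon_i^2$ by their $\mathcal F_{t_{i-1}}$-conditional expectations, at a cost of $O(n^{-1/2})$ in $L^2$. Since $E_{i-1}[n\Delta_i[X]]=E_{i-1}[\xi_i^2]+O(\delta)$,
\[
[M^n]_t=\frac4n\sum_j\sum_{i\in\mathcal B_j:\,t_i\le t}\left(s_{t_{i-1}}e_{i-1}^2+\kappa_j^2\Psi_{t_{i-1}}v_{i-1}^2\right)+o_p(1).
\]
As $\kappa_j^2\Psi\approx s$, condition (ii) follows from \eqref{square} and \eqref{riemann}. Condition (iii) is \eqref{weak} with $f=\sigma$.

For (iv), only the jumps of $M^n$ contribute. For any $\eta>0$,
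\[
\sum|\Delta M^n\Delta M'|\le\max|\Delta M^n|\sum_{|\Delta M'|>\eta}|\Delta M'|+\Big(\sum|\Delta M^n|^2\Big)^{1/2}\Big(\sum_{|\Delta M'|\le\eta}|\Delta M'|^2\Big)^{1/2}.
\]
Letting $n\to\infty$ and then $\eta\to0$ shows that the left side tends to 0 in probability. It is bounded in $L^2$, so it tends to 0 in $L^1$. This gives (iv).\hfill$\Box$

\section{Proofs of Theorem \ref{renewal} and Theorem \ref{minimax}(b)}\label{proofrenewal}

\begin{proof}[\bf\upshape Proof of Theorem \ref{renewal}]
Stopping the coefficients changes neither the times nor the noise, so we may assume that $b$ and $\sigma$ are bounded. Take $\vartheta_i=E[Z_1]$. The moment bound in [H2] follows from the Burkholder--Davis--Gundy inequality, and $E_{i-1}D_i=O(\delta)$.

Let $O_n$ be the largest oscillation of $\sigma$ over a sampling interval which starts in $[0,1]$. It is bounded and tends to 0 in probability. Hence, by Doob's inequality,
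\[
E_{i-1}\left|\xi_i-\sigma_{t_{i-1}}\sqrt n\Delta_iW\right|^2\lesssim\sup_tE[O_n^4|\mathcal F_t]^{1/2}+n^{-1}\to^p0 .
\]
So [H1] and [H2] hold with $s=\sigma^2G$. The limiting covariance of $\xi_i$ and $Z_i$ is $\sigma\alpha$ times the covariance of $\psi(\zeta_1)$ and $Z_1$.

Lemma \ref{riccati}(b) applies. In it, $\rho_Z^2$ is $\alpha^2/G$ times the squared norm of the projection of $\psi(\zeta)$ onto the polynomials in $e^{-\zeta}$ of degree at most $m$. These polynomials are dense in $L^2(\zeta)$ as $m\to\infty$, so $\rho_Z^2\uparrow\rho^2$. If $K$ is a candidate gain at level $m$, then $\diag(K,1)$ is one at level $m+1$ and has the same $p(K)$. Also, $p(K)$ is continuous in $K$. Hence $p_t$ decreases to $\sqrt{s_t\Psi_t(1-\rho^2)}$, which gives \eqref{wstar}.

All the processes involved are measurable with respect to a countably generated $\sigma$-field, on which stable convergence is metrizable. A diagonal argument gives the last assertion.
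\end{proof}

\begin{proof}[\bf\upshape Proof of Theorem \ref{minimax}(b)]
Let $\mathcal C_R$ be the class of base models with $E[\zeta^{20}]\le R$, with $G$, $\Psi$, $\sigma$ in $[1/R,R]$, and with $|\sigma_t-\sigma_z|\le R|t-z|^{1/R}$ on $[0,1]$. These classes increase with $R$ and exhaust all base models. Let $V_m$ be the value of $\int_0^1w_t^2\mathrm{d}t$ for $\IV^{n,m}$. It is a continuous function of $(G,C)$, and $V_m\downarrow V^*$ by Theorem \ref{renewal}.

Fix $m$ and $R$. Take any sequence of base models in $\mathcal C_R$, and any $P_n$ in their neighborhoods $\mathcal N_n(R)$. Along a subsequence $\alpha$, $\Psi$, $\sigma$ and the law of $(\zeta,B^\circ_\zeta)$ converge, the last one together with its second moments.

Let $\mathcal E_z$ be the Girsanov density accumulated on $[t_{i-1},z]$. Its running maximum has bounded conditional moments, because $|\mu|\le R1_{[0,2]}$. Thus
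\[
E^\circ_{i-1}(\mathcal E_{t_i}-1)^2\le R^2E^\circ_{i-1}\Big[\sup_z\mathcal E_z^2\ \zeta_i/n\Big]\lesssim1/n .
\]
Passing from $P^\circ$ to $P_n$ therefore changes by $O(\delta)$ the conditional expectation of any $\mathcal F_{t_i}$-measurable variable with bounded conditional second moment. Under $P^\circ$ we also have $\xi_i=\sigma_{t_{i-1}}\sqrt n\Delta_iW+o(1)$ in conditional $L^4$, uniformly. Under $P_n$ the variables $\xi_i$ and $\epsilon_i$ are conditionally centered. So [H1] and [H2] hold under $P_n$ along the subsequence, with $\vartheta_i=E^\circ[Z_1]$ and nonrandom limits. Theorem \ref{clt}(b) applies.

Let $d_n(m,R)$ be the supremum, over $\mathcal C_R$ and the neighborhoods $\mathcal N_n(R)$, of the bounded Lipschitz distance between the law of $n^{1/4}(\IV^{n,m}_1-[X]_1)$ and $N(0,V_m)$. We have shown that $d_n(m,R)\to0$. Choose $m_n\to\infty$ such that $d_n(m_n,m_n)\to0$. This sequence has the required property.
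\end{proof}

\section{Proof of Theorem \ref{minimax}(a)}

We cut $[0,1]$ into blocks with length of order $n^{-1/2}$ and reveal $X$ at their ends. This device is taken from \cite{GJ}; see also \cite{GG}. On each block we rescale the price and add a drift to the process read by the rule. The drift is a feedback from the observations, chosen to hide the rescaling as far as possible.

Put $r=\sqrt{1-\rho^2}$. Note that $r\ge\bar\alpha>0$.

\subsection{One block}

Fix $L\ge1$. The block experiment depends on $\varepsilon\in(0,1]$, on a function $\varsigma$ with values in a fixed compact subset of $(0,\infty)$, and on a parameter $|\tau|\le1/2$.

Under $P^\circ$, run the rule on a Wiener process $B$ at the time scale $\varepsilon/G$. This gives times $z_i=z_{i-1}+\varepsilon\zeta_i/G$ with $z_0=0$. Stop at the first of them with $T=z_k\ge L$. Let $B'$ be an independent Wiener process and let $\mathsf e_i$ be independent standard normal variables. Put
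\begin{gather*}
X_z=(1+\tau)\int_0^z\varsigma\left\{\alpha(\mathrm{d}B-\tau\alpha H\,\mathrm{d}z')+\bar\alpha\,\mathrm{d}B'\right\},\qquad y_i=X_{z_i}+\varepsilon^{-1/2}\mathsf e_i,\qquad x=X_T,\\
M_z=\alpha\sqrt{\varepsilon/G}\sum_{z_i\le z}\psi(\zeta_i),\qquad\mathsf Y_z=\varepsilon\sum_{z_i\le z}y_i .
\end{gather*}
Here $H$ is a \textit{feedback}, which means the following. It vanishes after $L$. On each left-open interval of a fixed finite partition of $[0,L]$, it is a bounded continuous function of the values of $(M,\mathsf Y)$ at the partition points up to the left end of that interval. The system is thus solved recursively.

The measure $P_\tau$ has density $\mathcal E_\tau=\exp(\tau\alpha\int H\mathrm{d}B-\frac12\tau^2\alpha^2\int H^2\mathrm{d}z)$ with respect to $P^\circ$. We observe $\mathcal O=\sigma(k,(z_i,y_i)_{i\le k},x)$. Let $q_\tau$ be the likelihood ratio of the observations under $\tau$ against $0$. Constants below may depend on $L$ and $H$, but not on $\varepsilon$, $\varsigma$ or $\tau$.

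The first lemma is a quantitative form of the fact that smoothness survives a loss of information \cite{LY}.

\begin{lem}\label{dqm}
We have $q_\tau=1+\tau\Delta+R'_\tau+R''_\tau$, where
\[
E_0\Delta=0,\qquad E_0\Delta^4\lesssim1,\qquad E_0(R_\tau')^2\lesssim\tau^4,\qquad E_0|R''_\tau|\lesssim|\tau|^3 .
\]
\end{lem}

\begin{proof}
Put $\mathsf v_z=\int_0^z\varsigma^2$, $g_z=\mathsf v_z/\mathsf v_T$ and $\mathsf b_z=\int_0^z\varsigma\,\mathrm{d}B'-g_z\int_0^T\varsigma\,\mathrm{d}B'$. Given $B$ and the times, the bridge $\mathsf b$ is independent of $\int_0^T\varsigma\,\mathrm{d}B'\sim N(0,\mathsf v_T)$.

Take $(B,(z_i),\mathsf b,(y_i),x)$ as coordinates. Let $\mathbb Q$ be the law under which $(B,(z_i),\mathsf b)$ is as under $P^\circ$, while $y_i\sim N(0,1/\varepsilon)$ and $x\sim N(0,1)$ are independent of each other and of the rest. In these coordinates $H$ does not depend on $\tau$, and the price is
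\[
X^\tau_z=g_zx+(1+\tau)\left(A^\tau_z-g_zA^\tau_T+\bar\alpha\mathsf b_z\right),\qquad A^\tau_z=\alpha\int_0^z\varsigma\,(\mathrm{d}B-\tau\alpha H\,\mathrm{d}z').
\]
Multiply $\mathcal E_\tau$ by the successive conditional densities of the $y_i$. Then substitute $x$ for $\int_0^T\varsigma\,\mathrm{d}B'$, which is an affine change given the other coordinates. We find that the density with respect to $\mathbb Q$ is
\begin{equation}\label{density}
f_\tau=\mathcal E_\tau\cdot\frac{\varphi_{(1+\tau)^2\bar\alpha^2\mathsf v_T}\left(x-(1+\tau)A^\tau_T\right)}{\varphi_1(x)}\cdot\exp\Big\{\varepsilon\sum_{i\le k}\Big(X^\tau_{z_i}y_i-\frac12(X^\tau_{z_i})^2\Big)\Big\}.
\end{equation}

We claim that the first two $\tau$-derivatives of $\log f_\tau$ have bounded moments of all orders under $P_\tau$. Since $\mathcal E_\tau$ is bounded in $L^2(P^\circ)$, it is enough to bound them under $P^\circ$, with $y_i$ and $x$ generated as above.

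We have $P^\circ(k>l)\le e^L(E[e^{-\varepsilon\zeta/G}])^l\le e^{L-c\varepsilon l}$, so $\varepsilon k$ has bounded moments. So does $T$, because Wald's identity gives $E(T-L)^p\le E[k]\,(\varepsilon/G)^pE[\zeta^p]$ for $p\ge1$. Also $\mathsf v_T\gtrsim1$. This settles the first two factors of \eqref{density}.

The logarithm of the third factor has the derivatives $\sqrt\varepsilon\sum\dot X_{z_i}\mathsf e_i$ and $\sqrt\varepsilon\sum\ddot X_{z_i}\mathsf e_i-\varepsilon\sum\dot X_{z_i}^2$, where dots denote $\partial_\tau$. Both $\dot X_z$ and $\ddot X_z$ have the form $\Theta_z-\mathsf v_z\Theta_T/\mathsf v_T$, with respectively
\[
\Theta_z=\frac{X_z}{1+\tau}-(1+\tau)\alpha^2\int_0^z\varsigma H\qquad\text{and}\qquad\Theta_z=-2\alpha^2\int_0^z\varsigma H .
\]
These processes are continuous and adapted. So $\sum\Theta_{z_i}\mathsf e_i$ and $\sum\mathsf v_{z_i}\mathsf e_i$ are martingale transforms, and the Burkholder--Davis--Gundy and H\"older inequalities prove the claim.

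It follows that $\partial_\tau^2\sqrt{f_\tau}$ is bounded in $L^2(\mathbb Q)$. With $\mathsf s=\partial_\tau\log f_\tau|_{\tau=0}$ we get $\sqrt{f_\tau/f_0}=1+\tau\mathsf s/2+\mathsf r$, where $E_0\mathsf r^2\lesssim\tau^4$. Hence
\[
f_\tau/f_0=1+\tau\mathsf s+(\tau^2\mathsf s^2/4+2\mathsf r)+(\tau\mathsf s\mathsf r+\mathsf r^2).
\]
Take $E_0[\,\cdot\,|\mathcal O]$ term by term. Finally, $E_0q_\tau=1$ for all $\tau$ forces $E_0\Delta=0$.
\end{proof}

To describe the limit of the information, put $\pi^\tau_z=(1+\tau)r\tanh((1+\tau)rz)$, $\pi=\pi^0$ and $\dot\pi=\partial_\tau\pi^\tau|_{\tau=0}$. The \textit{continuous model} is defined as follows. Under $P_0^\infty$, the processes $M$, $\alpha B-M$ and $B'$ are independent Wiener processes with variances $\rho^2$, $\alpha^2-\rho^2$ and $1$. The price $X$ and the measure $P_\tau^\infty$ are defined as before, with $\varsigma=1$ and $T=L$. We observe $M$, $x=X_L$ and $\mathsf Y=\int_0^\cdot X\,\mathrm{d}z+\mathsf N$, where $\mathsf N$ is a further independent Wiener process.

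\begin{lem}\label{information}
As $\varepsilon\to0$ and $\varsigma\to1$ locally uniformly, $E_0\Delta^2$ converges to
\[
\mathcal J(L,H)=\int_0^LE_0^\infty\left[\rho^2H_z^2+V_z^2\right]\mathrm{d}z+\frac{E_0^\infty V_L^2}{\pi_L}+\frac{\dot\pi_L^2}{2\pi_L^2}.
\]
Here $\beta$ is the innovation process of $\mathsf Y$ under $P_0^\infty$, and
\begin{equation}\label{V}
\mathrm{d}V=\mathrm{d}M+\dot\pi\,\mathrm{d}\beta-(\pi V+\rho^2H)\,\mathrm{d}z,\qquad V_0=0 .
\end{equation}
\end{lem}

\begin{proof}
\textit{Step 1: convergence of the likelihood ratio.} The argument is in the spirit of \cite{Goggin}. Fix $\tau$ and work under $\mathbb Q$. Put $\mathsf U=(M,\mathsf Y,x)$ and $\Xi=(\alpha B-M,\mathsf b)$, with paths restricted to $[0,L]$.

The largest duration tends to 0, and $\sup_{z\le L}|\varepsilon\#\{i:z_i\le z\}-z|\to^p0$. By Donsker's theorem $\mathsf U\to^d\mathsf U^\infty$, whose components are independent: Wiener processes with variances $\rho^2$ and 1, and a standard normal variable.

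Given $\mathcal O$, the increments of $\alpha B-M$ between the times $z_i$ are independent and centered. By the law of large numbers, their conditional variances add up to $(\alpha^2-\rho^2)z+o_p(1)$ on $[0,z]$, and the sum of their conditional fourth moments is $o_p(1)$. The oscillations of $B$ between the $z_i$ vanish uniformly. The bridge $\mathsf b$ is conditionally independent of $B$. The Lindeberg functional central limit theorem therefore shows that the conditional law of $\Xi$ given $\mathcal O$ converges weakly, in probability, to the law of $\Xi^\infty$. This limit consists of a Wiener process with variance $\alpha^2-\rho^2$ and an independent Brownian bridge on $[0,L]$. Hence, for bounded Lipschitz $F$,
\begin{equation}\label{conditional}
E_{\mathbb Q}[F(\mathsf U,\Xi)|\mathcal O]-\bar F(\mathsf U)\to^p0,\qquad\text{where }\bar F(\mathsf u)=E[F(\mathsf u,\Xi^\infty)].
\end{equation}

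Next, $(\mathsf U,\Xi,f_0,f_\tau)\to^d(\mathsf U^\infty,\Xi^\infty,f_0^\infty,f_\tau^\infty)$, where $f^\infty_\tau$ is the density \eqref{density} of the continuous model. Indeed, up to $o_p(1)$, every term of \eqref{density} is a continuous function of $(\mathsf U,\Xi)$, except $\varepsilon\sum X^\tau_{z_i}y_i$. That sum equals
\[
\left(x-(1+\tau)A_T^\tau\right)\int g\,\mathrm{d}\mathsf Y+(1+\tau)\int(A^\tau+\bar\alpha\mathsf b)\,\mathrm{d}\mathsf Y .
\]
Given $B$, $\mathsf b$ and the times, both integrals are martingale transforms of the $y_i$. By the isometry they are approximated in probability, uniformly for small $\varepsilon$, by Riemann sums on a fixed grid. These sums are continuous functionals, and the joint convergence follows.

Since $f_\tau$ and $f_\tau^\infty$ both have mean 1, the family $f_\tau$ is uniformly integrable. Given $\eta>0$, choose a bounded Lipschitz $F$ with $E|f_\tau^\infty-F(\mathsf U^\infty,\Xi^\infty)|<\eta$. Then $\limsup E_{\mathbb Q}|f_\tau-F(\mathsf U,\Xi)|\le\eta$. Do the same for $f_0$ and use \eqref{conditional}. This gives
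\[
\left(E_{\mathbb Q}[f_0|\mathcal O],E_{\mathbb Q}[f_\tau|\mathcal O]\right)\to^d(\bar f_0^\infty,\bar f_\tau^\infty),\qquad\bar f_\tau^\infty=E[f_\tau^\infty|\mathsf U^\infty]>0 .
\]
So the law of $q_\tau$ under $P_0$ converges to the law of $q_\tau^\infty=\bar f^\infty_\tau/\bar f_0^\infty$ under $P_0^\infty$.

\textit{Step 2: the limit likelihood.} By Girsanov's theorem, under $P_\tau^\infty$ the process $M'=M-\tau\rho^2\int_0^\cdot H$ is a Wiener process with variance $\rho^2$. Moreover $X=(1+\tau)(M'+X^\perp)$, where $X^\perp$ is a Wiener process with variance $r^2$, and $M'$, $X^\perp$, $\mathsf N$ are independent. Since $H$ is a feedback, the pairs $(M,\mathsf Y)$ and $(M',\mathsf Y-(1+\tau)\int_0^\cdot M')$ generate the same filtration.

Apply the Kalman--Bucy theorem (\cite{LS}, Theorem 10.1) to the signal $(1+\tau)X^\perp$. Given the past of $(M,\mathsf Y)$, the variable $X_z$ is $N(\hat X_z^\tau,\pi_z^\tau)$, where $\hat X^\tau_0=0$ and
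\[
\mathrm{d}\hat X^\tau=(1+\tau)(\mathrm{d}M-\tau\rho^2H\,\mathrm{d}z)+\pi^\tau(\mathrm{d}\mathsf Y-\hat X^\tau\mathrm{d}z).
\]
The innovation $\mathsf Y-\int_0^\cdot\hat X^\tau$ is a Wiener process independent of $M'$. Thus $(M,\mathsf Y)$ has drift $(\tau\rho^2H,\hat X^\tau)$ in its own filtration. The density formula for such processes (\cite{LS}, Chapter 7) gives
\[
\bar f_\tau^\infty=\exp\Big\{\tau\int H\mathrm{d}M-\frac{\tau^2\rho^2}2\int H^2\mathrm{d}z+\int\hat X^\tau\mathrm{d}\mathsf Y-\frac12\int(\hat X^\tau)^2\mathrm{d}z\Big\}\,\frac{\varphi_{\pi^\tau_L}(x-\hat X_L^\tau)}{\varphi_1(x)} .
\]
The equation for $\hat X^\tau$ is linear, with coefficients smooth in $\tau$. So $\hat X^\tau$ is differentiable at $\tau=0$ in mean square, uniformly on $[0,L]$, and its derivative is the solution $V$ of \eqref{V}. Hence, as $\tau\to0$,
\[
\frac{q_\tau^\infty-1}\tau\to^p\Delta^\infty=\int H\mathrm{d}M+\int V\mathrm{d}\beta+\frac{V_L}{\sqrt{\pi_L}}\,\mathsf n+\frac{\dot\pi_L}{2\pi_L}(\mathsf n^2-1),
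\]
where $\mathsf n=(x-\hat X^0_L)/\sqrt{\pi_L}$ is standard normal and independent of $(M,\mathsf Y)$. The four terms are orthogonal, so $E_0^\infty(\Delta^\infty)^2=\mathcal J(L,H)$.

\textit{Step 3.} By Lemma \ref{dqm}, $E_0|\Delta-(q_\tau-1)/\tau|\lesssim|\tau|$ uniformly in $(\varepsilon,\varsigma)$. With Steps 1 and 2 this yields $\Delta\to^d\Delta^\infty$. The fourth moments of $\Delta$ are bounded, so the second moments converge.
\end{proof}

\begin{lem}\label{control}
$\displaystyle\limsup_{L\to\infty}\ \inf_H\mathcal J(L,H)/L\le1/(1+r)$, where the infimum is over all feedbacks.
\end{lem}

\begin{proof}
The measure $P_0^\infty$ does not depend on $H$. The expression $\mathcal J(L,H)$ makes sense for every square-integrable $H$ adapted to $(M,\mathsf Y)$, and it is continuous in $L^2(\mathrm{d}z\otimes P_0^\infty)$. Feedbacks are dense among these processes. We may therefore take $H=V/(1+r)$. Since $\rho^2/(1+r)=1-r$, equation \eqref{V} gives
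\[
\frac{\mathrm{d}}{\mathrm{d}z}E_0^\infty V_z^2=\rho^2+\dot\pi_z^2-2(\pi_z+1-r)E_0^\infty V_z^2 .
\]
Both $\pi_z$ and $\dot\pi_z$ tend to $r$ as $z\to\infty$, so $E_0^\infty V_z^2\to1/2$. Therefore
\[
\frac{\mathcal J(L,H)}L\to\frac12\left(1+\frac{\rho^2}{(1+r)^2}\right)=\frac1{1+r}.\qedhere
\]
\end{proof}

\subsection{Local asymptotic normality and conclusion}

Fix $L$, a feedback $H$ and $\theta\in\mathbb R$. Put $T_0=0$. Given $T_{j-1}$, define
\[
\sigma_{(j)}=\sigma_{T_{j-1}},\qquad h_j=\frac{\sqrt{G\Psi}}{\sigma_{(j)}\sqrt n},\qquad\tau_j=\theta n^{-1/4}\sigma_{(j)},
\]
and let $T_j$ be the first sampling time not before $T_{j-1}+Lh_j$. Stop at the first index $j^*$ with $T_{j^*}\ge1$. Then $j^*\lesssim\sqrt n$.

On $(T_{j-1},T_j]$, measure time in units of $h_j$, the increments of $B$ and $B'$ in units of $\sqrt{h_j}$, and prices relative to $X_{T_{j-1}}$ in units of $\sigma_{(j)}\sqrt{h_j}$. The mean duration becomes $\varepsilon_j=G/(nh_j)$. The noise variance becomes $\Psi/(\sigma_{(j)}^2h_j)=1/\varepsilon_j$. The volatility becomes $\varsigma_j(z)=\sigma_{T_{j-1}+h_jz}/\sigma_{(j)}$.

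Let $H^j$ be the feedback computed from these rescaled data. For $j\le j^*$ put
\[
\tilde\sigma_t=(1+\tau_j)\sigma_t,\qquad\mu_t=\alpha\tau_jh_j^{-1/2}H^j_{(t-T_{j-1})/h_j}\qquad\text{on }(T_{j-1},T_j],
\]
and put $\tilde\sigma=\sigma$ and $\mu=0$ afterwards. This defines a model $P_{n,\theta}$. Since $\tau_jh_j^{-1/2}$ is bounded, it belongs to $\mathcal N_n(c)$ for large $n$, with $c$ a constant multiple of $|\theta|$.

Give the statistician the values $X_{T_j}$ and all the observations up to $T_{j^*}$. This can only lower the minimax risk. Given the past, the data of block $j$ follow the block experiment with parameters $(\varepsilon_j,\varsigma_j,\tau_j)$, and these are functions of the observed time $T_{j-1}$. So the likelihood ratio against $\theta=0$ is
\[
\prod_{j\le j^*}(1+\tau_j\Delta_j+R_j'+R_j''),
\]
and the bounds of Lemma \ref{dqm} hold conditionally on the past. Uniformly in $j$ we have $\varepsilon_j\to0$ and $\varsigma_j\to1$ locally uniformly. By Lemma \ref{information}, the conditional variance of $\Delta_j$ tends to $\mathcal J=\mathcal J(L,H)>0$ uniformly.

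The largest duration up to $T_{j^*}$ is $o_p(n^{-1/2})$, so $T_j-T_{j-1}=Lh_j(1+o_p(1))$ uniformly. Hence
\[
\mathcal J\,n^{-1/2}\sum_{j\le j^*}\sigma_{(j)}^2\to^p\mathcal I:=\frac{\mathcal J}{L\sqrt{G\Psi}}\int_0^1\sigma_t^3\,\mathrm{d}t .
\]
The $\Delta_j$ are martingale differences with bounded conditional fourth moments. It follows that
\[
\mathbf\Delta_n=n^{-1/4}\sum_j\sigma_{(j)}\Delta_j\to^dN(0,\mathcal I),\qquad\sum_j\tau_j^2\Delta_j^2\to^p\theta^2\mathcal I,\qquad\max_j|\tau_j\Delta_j|\to^p0 .
\]
For the remainders, $E\sum_j|R_j''|\lesssim n^{-1/4}$ and $E\sum_j(R'_j)^2\lesssim n^{-1/2}$. The conditional mean of $R_j'$ is minus that of $R_j''$, because each factor has conditional mean 1. Thus $\sum_j(R_j'+R_j'')\to^p0$ and $\sum_j(R_j'+R_j'')^2\to^p0$. Expanding the logarithm, we obtain for the enlarged data
\[
\log\frac{\mathrm{d}P_{n,\theta}}{\mathrm{d}P_{n,0}}=\theta\mathbf\Delta_n-\frac{\theta^2}2\mathcal I+o_p(1).
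\]

In the model $P_{n,\theta}$ the target $[X]_1=\int_0^1\tilde\sigma_t^2\mathrm{d}t$ is a function of the $T_j$. By contiguity,
\[
n^{1/4}\Big([X]_1-\int_0^1\sigma_t^2\mathrm{d}t\Big)\to^p\theta\,\mathsf a,\qquad\mathsf a=2\int_0^1\sigma_t^3\mathrm{d}t .
\]
By truncation and monotone convergence we may assume that $\mathsf l$ is bounded, and hence uniformly continuous.

The H\'ajek--Le Cam theorem (\cite{vdVW}, Theorem 3.11.5) states that under such a likelihood expansion any statistics $T'_n$ satisfy
\[
\sup_{F\text{ finite}}\liminf_{n\to\infty}\max_{\theta\in F}E_{n,\theta}\,\mathsf l(T_n'-\theta\mathsf a)\ge\int\mathsf l(z)\varphi_{\mathsf a^2/\mathcal I}(z)\,\mathrm{d}z .
\]
Apply it to $T_n'=n^{1/4}(\hat T_n-\int_0^1\sigma_t^2\mathrm{d}t)$. For each finite $F$, the models $P_{n,\theta}$ with $\theta\in F$ lie in $\mathcal N_n(c)$ once $c$ is large. So the asserted inequality holds with $V^*$ replaced by
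\[
\frac{\mathsf a^2}{\mathcal I}=\frac{4L}{\mathcal J(L,H)}\sqrt{G\Psi}\int_0^1\sigma_t^3\,\mathrm{d}t .
\]
By Lemma \ref{control}, for any $\eta>0$ we can choose $L$ and $H$ with $L/\mathcal J(L,H)\ge1+r-\eta$. Letting $\eta\to0$ completes the proof.\hfill$\Box$

\end{document}
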